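# Potential-Independent Bounds for Radiative Rare $B$ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the heavy-quark treatment of $B\to K^{**}\gamma$, the dependence of the rates on the quark potential has been estimated by trying a few potentials. We replace this test by optimal inequalities for infinite classes of potentials. For a class containing the linear-plus-Coulomb and screened potentials, the probability of reaching the lowest level of orbital momentum $L$ is at most $(L/e)^L/(2L-1)!!$, at any recoil and for any parameters. Relative to $b\to s\gamma$, this limits $B\to K_2^*(1430)\gamma$ to $10.8\%$ and $B\to K^*(1680)\gamma$ to $1.1\%$. We also prove that, at a given $1P$–$1S$ spacing and at the recoil of $B\to K^*(892)\gamma$, the elastic form factor of every increasing concave potential with nonnegative Laplacian lies between those of the oscillator and of the Coulomb potential. With standard quark masses and the observed spacing, the $K^*(892)$ fraction is thereby confined to $18$–$25\%$, above the measured $(12.0\pm1.0)\%$.

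PACS numbers: 13.20.He, 12.39.Pn, 12.39.Hg

## I. Introduction

Radiative decays of $B$ mesons probe the flavour-changing transition $b\to s\gamma$, and their exclusive channels show how the recoiling quark is bound into a meson. The measured branching ratios are [1]

$$\mathcal B(B^0\to K^*(892)\gamma)=(4.18\pm0.25)\times10^{-5},\qquad \mathcal B(B^0\to K_2^*(1430)\gamma)=(1.24\pm0.24)\times10^{-5},$$

$$\mathcal B(B\to X_s\gamma)=(3.49\pm0.19)\times10^{-4}.$$

The ratios $R$ of exclusive to inclusive rates are thus $(12.0\pm1.0)\%$ and $(3.6\pm0.7)\%$.

The form factors have been computed in relativistic quark models [2,3], with light-cone sum rules [4,5] and, for the $K^*$, on the lattice [6]. A common description of all the resonances is obtained by treating both $b$ and $s$ as heavy [7,8]. Within that description Ahmad and Riazuddin [9] compared three potentials. They found central values of $11$–$20\%$ for $K^*(892)$ and $5$–$7\%$ for $K_2^*(1430)$. Such a comparison cannot tell what a fourth potential would give, or whether a disagreement with experiment could be removed by changing the potential.

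General results on potential models concern mainly level ordering [10,11] and radial moments [11–13], that is, form factors near zero recoil. Jugeau, Le Yaouanc, Oliver and Raynal [14] obtained optimal inequalities among the zero-recoil derivatives of the nonrelativistic Isgur-Wise (IW) function. They expected realistic potentials to behave intermediately between the oscillator and Coulomb cases. Radiative decays, however, take place far from zero recoil.

Here we prove bounds at finite recoil, for both elastic and inelastic form factors. To our knowledge they are new. They are exact statements about the model of [8,9], and they do not control its corrections in $1/m_s$ or $\alpha_s$.

Section II expresses the rates through transition probabilities. Section III states and proves the bounds. Numerical consequences are collected in the Conclusion.

## II. Theoretical Framework

Let the light degrees of freedom obey a Schrödinger equation with reduced mass $m$ and central potential $V$. Let $u_L(r)>0$ be the normalized reduced radial function of the lowest level with orbital momentum $L$, and let $E_L$ be its energy. As in [8,9], the $B$ and the $K^*$ share the function $u_0$. Define

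$$A_L(a)=\int_0^\infty u_L\,u_0\,j_L(ar)\,dr,\qquad P_L=(2L+1)A_L^2. \tag{1}$$

Then $P_L$ is the probability that a momentum transfer $a$ takes the ground state to that level. The IW functions of [8] are

$$\xi_C=\frac{2A_0}{\omega+1},\qquad \xi_E=\frac{2A_1}{\sqrt{\omega^2-1}},\qquad \xi_F=\sqrt{\frac3{\omega^2-1}}\,\frac{2A_1}{\omega+1},\qquad \xi_G=\frac{2\sqrt3\,A_2}{\omega^2-1}.$$

For a real photon,

$$y=\frac{m_{K^{**}}}{m_B},\qquad \omega=\frac{1+y^2}{2y},\qquad a=(E_{\bar q}+E'_{\bar q})\,\frac{1-y}{1+y},$$

where $E_{\bar q}$ and $E'_{\bar q}$ are the initial and final energies of the light degrees of freedom.

Substitution into Eqs. (9)–(14) and (37) of [8] puts the six ratios in one form:

$$R=\eta\,K(y)\,P_L(a),\qquad K(y)=\frac{4y(1-y)^3(1+y)(1+y^2)}{(1-m_s^2/m_b^2)^3(1+m_s^2/m_b^2)}. \tag{2}$$

The weights $\eta$ are:

- $L=0$: $1$ for $K^*(892)$.
- $L=1$: $\frac13,\frac16,\frac12$ for $K_1(1270)$, $K_1(1400)$, $K_2^*(1430)$.
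- $L=2$: $\frac1{10},\frac3{10}$ for $K^*(1680)$, $K_2(1580)$.

For $K^*(1680)$ we use the factor $1/(24y^3)$ of [8], which is printed as $1/(24y)$ in [9].

The potential enters only through $P_L$. With $\Delta=E_1-E_0$, the natural recoil variable is

$$t=\frac{a^2}{4m\Delta}. \tag{3}$$

## III. Potential-Independent Bounds for the Isgur-Wise Functions

### A. Classes of potentials and results

Throughout, $V$ is continuously differentiable and nondecreasing for $r>0$, and $rV$ is bounded near the origin. The levels considered lie below $V(\infty)\le\infty$. We use three further conditions.

- **(C)** $V'/r$ is nonincreasing. This includes every concave potential, and the static potential of gauge theory is concave [15].
- **(L)** $r^2V'$ is nondecreasing, that is, $\nabla^2V\ge0$ for $r>0$.
- **(B)** $dV/d(r^2)$ is a completely monotone function of $r^2$, meaning that its successive derivatives alternate in sign. This implies (C).

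Condition (B) is preserved by positive combinations. It holds for $\ln r$, for $r^\nu/\nu$ with $-1\le\nu\le2$, and for $-e^{-\kappa r}$ and $-e^{-\kappa r^2}$.

The potential $-4\alpha_s/3r+br+\text{const}$ satisfies all three conditions. The screened potential of [9] is

$$\Big(-\frac{4\alpha_s}{3r}+br\Big)\frac{1-e^{-\mu r}}{\mu r}=\frac b\mu\,(1-e^{-\mu r})-\frac{4\alpha_s}{3}\int_0^1dv\int_{\mu v}^\infty d\kappa\,e^{-\kappa r},$$

so it satisfies (B). The third potential of [9] is defined numerically, and we have not checked the conditions for it.

**Theorem 1.** Under (B), for every $L\ge1$ and every $a>0$,

$$0<P_L(a)\le\frac{(L/e)^L}{(2L-1)!!}. \tag{4}$$

In particular $P_1\le1/e$ and $P_2\le4/(3e^2)$. The oscillator attains the bound at $t=L/2$.

**Theorem 2.** The elastic form factor satisfies

$$A_0\ge e^{-t}\qquad\text{under (C) for }t\le\tfrac58,\text{ and under (B) for all }t, \tag{5}$$

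$$A_0\le\big(1+\tfrac38t\big)^{-2}\qquad\text{under (L) for }t\le1, \tag{6}$$

$$A_0\le\frac{\arctan\sqrt{t/2}}{\sqrt{t/2}}\qquad\text{with no further condition, for }t\le5. \tag{7}$$

Each of the three bounds is optimal.

**Theorem 3.** Under (B),

$$P_1\le2t\,e^{-2t}\quad(t\le1),\qquad P_1\le\frac{2}{e^2t}\quad(t\ge1). \tag{8}$$

The first inequality is an equality for the oscillator. If (L) also holds, then for all $t$

$$P_1\ge\tfrac23\,t\,e^{-4t}. \tag{9}$$

In the proofs we set $2m=1$ and $E_0=0$, and write

$$\lambda=2m\Delta,\qquad c=\sqrt{\lambda/3},\qquad t=\frac{a^2}{2\lambda},\qquad \langle\phi\rangle=\int_0^\infty u_0^2\,\phi\,dr.$$

We use the standard behaviour of bound states. At the origin $u_L\sim r^{L+1}$. At infinity $u_L$ and $u_L'$ are $O(e^{-\kappa r})$ for every $\kappa^2<V(\infty)-E_L$.

We also use the following *sign rule*. If $N$ vanishes at both ends of an interval, and $N'$ is first nonnegative and then nonpositive, then $N\ge0$. We denote this pattern by $(+,-)$. The pattern $(-,+)$ gives $N\le0$.

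### B. Shape of the wave functions

Put $\zeta=-u_0'/u_0$ and $W=\zeta+1/r$. The following properties are of the kind used in the theory of level ordering [10,11]. We include the proof for completeness.

**Lemma 1.** $W\ge0$ and $\zeta$ is nondecreasing. Under (L), $W$ is nondecreasing. Under (C), $W/r$ is nonincreasing.

*Proof.* The function $ru_0'-u_0=-ru_0W$ vanishes at both ends. Its derivative $rVu_0$ has pattern $(-,+)$, so $W\ge0$.

Next, $u_0^2\zeta'=u_0'^2-Vu_0^2$ is integrable at infinity and has derivative $-V'u_0^2\le0$. It is therefore nonnegative and $o(1/r)$ at infinity.

The functions $N_1=u_0^2W'$ and $N_2=r^2u_0^2(W/r)'=rN_1-u_0^2W$ then vanish at $0$ and $\infty$. They satisfy

$$N_1'=\frac{u_0^2}{r^2}\,(2W-r^2V'),\qquad N_2'=r^2u_0^2\Big(\frac{2W^2}{r^2}-\frac{V'}r\Big).$$

Assume (L), and suppose $N_1<0$ on some maximal interval. There $2W-r^2V'$ decreases, so the sign rule gives $N_1\ge0$, a contradiction.

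Assume (C), and suppose $N_2>0$ on some maximal interval. There the last bracket increases, so $N_2\le0$, again a contradiction. ∎

Now put $f=u_1/u_0$ and $\gamma=f'/f$. The radial equations give

$$(u_0^2f')'=u_0^2\,(2/r^2-\lambda)\,f. \tag{10}$$

**Lemma 2.** One has $0\le\gamma\le2/r+\sqrt\lambda$. Under (L), $|\gamma-1/r|\le c$. Under (C), $u_L/(r^Lu_0)$ is nondecreasing for every $L$, and in particular $\gamma\ge1/r$.

*Proof.* For a comparison function $f_*>0$ with $\gamma_*=f_*'/f_*$, Eq. (10) gives

$$\big[u_0u_1f_*\,(\gamma-\gamma_*)\big]'=u_0u_1f_*\,S,\qquad S=\frac2{r^2}-\lambda-\gamma_*'-\gamma_*^2+2\zeta\gamma_*.$$

We make four choices, for each of which $S$ factorizes. The patterns follow from Lemma 1.

| $\gamma_*$ | $S$ | Pattern | Conclusion |
|---|---|---|---|
| $0$ | $2/r^2-\lambda$ | $(+,-)$ | $\gamma\ge\gamma_*$ |
| $2/r+\sqrt\lambda$ | $2\gamma_*(\zeta-\sqrt\lambda)$ | $(-,+)$ | $\gamma\le\gamma_*$ |
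| $1/r+c$ | $2\gamma_*(W-2c)$ | $(-,+)$ under (L) | $\gamma\le\gamma_*$ |
| $1/r-c$ | $2\gamma_*(W+2c)$ | $(+,-)$ | $\gamma\ge\gamma_*$ |

In each case the square bracket vanishes at the origin. It also vanishes at infinity, because $f_*$ grows at most like $r^2e^{\sqrt\lambda\,r}$ and $\lambda<V(\infty)$. The sign rule therefore applies.

For the last statement let $\chi=r^Lu_0$. Then

$$(u_L'\chi-u_L\chi')'=u_L\,\chi\,(2LW/r-E_L),$$

which has pattern $(+,-)$ under (C). ∎

Multiplying (10) by a function $\chi$ and integrating by parts gives

$$\big\langle f'\chi'+(2/r^2-\lambda)f\chi\big\rangle=0. \tag{11}$$

Since $0\le\gamma\le2/r+\sqrt\lambda$, the boundary terms vanish for $\chi=g$, $\chi=f$ and $\chi=g/f$, where $g$ and $g'$ grow at most polynomially. The last choice gives

$$\big\langle\gamma g'+(2/r^2-\lambda-\gamma^2)\,g\big\rangle=0. \tag{12}$$

Taking $g=r^2$ yields the Bertlmann-Martin inequality [12],

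$$\lambda\langle r^2\rangle=3-\langle(r\gamma-1)^2\rangle\le3. \tag{13}$$

Consequently $A_0\ge1-a^2\langle r^2\rangle/6\ge1-t$. For $t\le1$ the upper bounds on $A_0$ may therefore be squared.

### C. Orbital excitations

**Lemma 3.** Under (B), $u_L/r^{L+1}$ is a superposition of Gaussians $e^{-sr^2}$ with nonnegative weights.

*Proof.* We propagate the property through the Trotter formula, as Brascamp and Lieb did for log-concavity [16]. The function $u_L/r^{L+1}$ is the ground state of $H=-\nabla^2+V$ in $2L+3$ dimensions.

By Bernstein's theorem [17], the Gaussian superpositions are exactly the completely monotone functions of $r^2$. They are closed under products and pointwise limits. Being monotone, they are also closed under $L^2$ limits.

Suppose first that $V$ is bounded below. Then (B) implies that $e^{-\tau V}$ is bounded and completely monotone in $r^2$ [17]. The operator $e^{\tau\nabla^2}$ maps Gaussians to Gaussians. By the Trotter formula, $e^{-\tau H}e^{-r^2}$ is a Gaussian superposition.

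If $V$ is singular, apply this to $V(\sqrt{r^2+\epsilon})$ and let $\epsilon\downarrow0$, using monotone convergence in the Feynman-Kac formula. Finally, $e^{\tau E_L}e^{-\tau H}e^{-r^2}$ tends to a positive multiple of the ground state as $\tau\to\infty$. ∎

We can thus write

$$u_0u_L=\int\frac{2s^{(L+3)/2}}{\Gamma(\frac{L+3}2)}\;r^{L+2}e^{-sr^2}\,d\mu_L(s),$$

where $\mu_L\ge0$ has total mass $O_L=\int u_0u_L\,dr$. The Gaussian integral of $j_L$ then gives

$$A_L(a)=\frac{\Gamma(\frac32)}{\Gamma(\frac{L+3}2)}\int x^{L/2}e^{-x}\,d\mu_L,\qquad x=\frac{a^2}{4s}. \tag{14}$$

*Proof of Theorem 1.* Positivity follows from (14). For the upper bound we estimate $O_L$.

Let $\phi$ be the multiple of $u_L/u_0$ with $\langle\phi\rangle=\langle r^L\rangle$. By Lemma 2, $\phi-r^L$ is nonpositive below some radius $r_0$ and nonnegative above it. Hence

$$\langle\phi^2\rangle-\langle r^{2L}\rangle\ge2\langle r^L(\phi-r^L)\rangle=2\big\langle(r^L-r_0^L)(\phi-r^L)\big\rangle\ge0.$$

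The measure $\mu_0$ is a probability measure, and

$$\langle r^k\rangle=\frac{\Gamma(\frac{k+3}2)}{\Gamma(\frac32)}\int s^{-k/2}\,d\mu_0.$$

The Cauchy-Schwarz inequality for $\mu_0$ now gives

$$O_L^2=\frac{\langle\phi\rangle^2}{\langle\phi^2\rangle}\le\frac{\langle r^L\rangle^2}{\langle r^{2L}\rangle}\le\frac{\Gamma(\frac{L+3}2)^2}{\Gamma(\frac32)\,\Gamma(L+\frac32)}.$$

Since $x^Le^{-2x}\le(L/2e)^L$, Eq. (14) yields

$$A_L^2\le\frac{\Gamma(\frac32)}{\Gamma(L+\frac32)}\Big(\frac L{2e}\Big)^L=\frac{(L/e)^L}{(2L+1)!!},$$

which is (4).

For the oscillator $V=\lambda^2r^2/4$, the measure $\mu_L$ is concentrated at $x=t$. Then $P_L=(2t)^Le^{-2t}/(2L-1)!!$, which equals the bound at $t=L/2$. ∎

### D. The elastic form factor

*Proof of Theorem 2.* Under (B), Jensen's inequality in (14), followed by (13), gives

$$A_0\ge e^{-a^2\langle r^2\rangle/6}\ge e^{-t}$$

for all $t$.

For the remaining statements we compare with three reference systems of the same spacing. The comparison solves an auxiliary first-order equation, as in Stein's method [18]. In the table below, $n$ is a normalized radial density, $\sigma=\int r^2n\,dr$ and $F=\int j_0(ar)\,n\,dr$.

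| System | $n\propto$ | $\gamma_*$ | $\sigma$ | $F$ | $k_0\propto$ |
|---|---|---|---|---|---|
| Oscillator | $r^2e^{-\lambda r^2/2}$ | $1/r$ | $3/\lambda$ | r.h.s. of (5) | $r$ |
| Coulomb | $r^2e^{-4cr}$ | $1/r+c$ | $9/(4\lambda)$ | r.h.s. of (6) | $r(1+cr)$ |
| Zero range | $e^{-2\sqrt\lambda\,r}$ | $2/r+\sqrt\lambda$ | $1/(2\lambda)$ | r.h.s. of (7) | $r(1+\sqrt\lambda\,r)$ |

In each row, direct differentiation gives

$$(n\gamma_*)'=n\,(2/r^2-\lambda-\gamma_*^2). \tag{15}$$

Define $k$ and $k_0$ by

$$nk=\int_0^rn\,[j_0(ar')-F]\,dr',\qquad nk_0=\int_0^rn\,(\sigma-r'^2)\,dr'.$$

The function $k_0$ is positive and is listed in the last column.

*Step 1: a tangent inequality.* Put $X=a\sqrt\sigma$, so that $X^2=6t$, $9t/2$ and $t$ in the three rows. In the stated ranges of $t$ we have $X^2\le5$. We claim that

$$T(z)\equiv j_0(z)+\frac{z^2-X^2}{2z}\,j_1(z)\le F\qquad\text{for all }z>0. \tag{16}$$

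We have $T'=-(z^2-X^2)\,j_2(z)/(2z)$, and the first positive zeros of $j_2$ are $5.76\ldots$ and $9.09\ldots$. So $T$ increases up to $X$, decreases up to the first zero, and increases up to the second. It suffices to check $z=X$ and $z\ge9$.

At $z=X$, the product formula for the sine gives $T=j_0(X)\le e^{-X^2/6}$. This is at most $F$ in all three rows. Indeed, $F=e^{-X^2/6}$ in the first and $F=(1+X^2/12)^{-2}$ in the second. In the third,

$$F=\int_0^1\frac{dv}{1+X^2v^2/2}\ge\frac1{1+X^2/6}.$$

For $z\ge9$,

$$T=\frac12\Big[\Big(3-\frac{X^2}{z^2}\Big)\frac{\sin z}z-\Big(1-\frac{X^2}{z^2}\Big)\cos z\Big]\le\frac12\sqrt{1+\frac9{z^2}}\le\frac{\sqrt{10}}6<0.528.$$

In the stated ranges, $F$ is at least $e^{-5/8}$, $64/121$ and $6/11$, respectively. All three numbers exceed $0.528$. This proves (16).

*Step 2: $G=k/k_0$ is nonnegative and nonincreasing.* Let

$$\Psi=\frac{j_0(ar)-F}{\sigma-r^2},\qquad\text{so that}\qquad\frac{d\Psi}{d(r^2)}=\frac{T(ar)-F}{(\sigma-r^2)^2}\le0.$$

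For $r^2<\sigma$, $G(r)$ is the average of $\Psi$ over $(0,r)$ with the positive weight $n\,(\sigma-r'^2)$. For $r^2>\sigma$, it is the average over $(r,\infty)$ with the positive weight $n\,(r'^2-\sigma)$. The second form holds because both defining integrals vanish at infinity.

Thus $G$ is nonincreasing on each interval, and by continuity everywhere. It is nonnegative because $\Psi\to0$ at infinity. It is bounded by $G(0)=(1-F)/\sigma$.

*Step 3: comparison.* Set $g=k/\gamma_*\ge0$. By (15),

$$\gamma_*g'+(2/r^2-\lambda-\gamma_*^2)\,g=j_0(ar)-F.$$

Both $g$ and $g'$ grow at most polynomially. Average this equation in the actual ground state and subtract (12). The result is the exact formula

$$A_0-F=\Big\langle(\gamma_*-\gamma)\,\big[g'-(\gamma+\gamma_*)\,g\big]\Big\rangle. \tag{17}$$

Write $g=Gg_0$ with $g_0=k_0/\gamma_*$. Step 2 gives $g'\le(g_0'/g_0)\,g$.

- In the first two rows $g_0\propto r^2$. Lemma 2 gives $\gamma+\gamma_*\ge2/r$, under (C) and (L) respectively.
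- In the third row $g_0\propto r^2(1+\sqrt\lambda\,r)/(2+\sqrt\lambda\,r)$. Hence $g_0'/g_0\le\gamma_*\le\gamma+\gamma_*$.

The square bracket in (17) is therefore nonpositive in every case. By Lemma 2, $\gamma_*-\gamma$ is nonpositive in the first row and nonnegative in the other two. This proves (5)–(7).

*Optimality.* The potentials $\lambda^2r^2/4$ and $-4c/r$ give equality in (5) and (6). Their positive combinations, rescaled to the spacing $\lambda$, satisfy (B), (C) and (L). By continuity they realize every value in between.

To approach (7), take an attractive Gaussian well together with a weak oscillator term that binds the $P$ level. Shrink the well at fixed $S$-wave binding energy $\lambda$, and then let the oscillator term tend to zero. This is the standard zero-range limit [19], in which $u_0\propto e^{-\sqrt\lambda\,r}$ and the spacing tends to $\lambda$. These potentials satisfy (B). ∎

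The bound $A_0\ge e^{-t}$ also holds with relativistic kinetic energy. Restore the masses, and take

$$\mathcal T=\sqrt{p^2+m_s^2}+\sqrt{p^2+m_{u,d}^2},$$

with a confining potential that is bounded below and satisfies (B). Then $e^{-\tau\mathcal T}$ is a positive superposition of heat operators [17], so Lemma 3 still holds for $L=0$. The dipole sum rule gives $\Delta\langle r^2\rangle\le\frac12\langle\nabla_p^2\mathcal T\rangle\le3/(2m)$, which replaces (13). Jensen's inequality then applies as before.

### E. The $P$-wave form factor

*Proof of Theorem 3.* Put $d\nu=\Gamma(\frac32)\,d\mu_1$ and $M_k=\int r^ku_0u_1\,dr$. Then $A_1=\int x^{1/2}e^{-x}\,d\nu$, and

$$\int x^{-1/2}d\nu=\frac{2M_{-1}}a,\qquad\int x^{1/2}d\nu=\frac{aM_1}3,\qquad\int x^{3/2}d\nu=\frac{a^3M_3}{30}. \tag{18}$$

By (13), $M_1^2\le\langle r^2\rangle\le3/\lambda$. Equation (11) with $\chi=f$, together with $\gamma\ge1/r$, gives

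$$\lambda=\langle f'^2+2f^2/r^2\rangle\ge3\langle f^2/r^2\rangle\ge3M_{-1}^2.$$

The first two integrals in (18) are thus at most $\sqrt{2/(3t)}$ and $\sqrt{2t/3}$.

For $t\le1$, use $x^te^{-x}\le t^te^{-t}$ and then Hölder's inequality:

$$A_1\le t^te^{-t}\int x^{1/2-t}\,d\nu\le t^te^{-t}\Big(\frac{2t}3\Big)^{(1-t)/2}\Big(\frac2{3t}\Big)^{t/2}=\sqrt{\frac{2t}3}\;e^{-t}.$$

For $t\ge1$, use $xe^{-x}\le1/e$, which gives $A_1\le e^{-1}\sqrt{2/(3t)}$. This proves (8).

Now assume (L) as well. Insert the increasing function $\chi=r^3(2+cr)/(1+cr)$ in (11). Since $\gamma\le1/r+c$,

$$0\le\big\langle f\,[(1/r+c)\chi'+(2/r^2-\lambda)\chi]\big\rangle=\langle f\,r\,(10-\lambda r^2)\rangle.$$

Hence $M_3\le10M_1/\lambda$.

For $M_1$ we use the usual dipole sum rule argument [11]. Let $H_0=-d^2/dr^2+V$. Integration by parts gives

$$\int ru_1\,(H_0-\lambda)\,ru_1\,dr=1-2=-1.$$

In the spectral decomposition of the left side, the ground state contributes $-\lambda M_1^2$. Under (L), the second $S$ level is not below the lowest $P$ level [10], so all other contributions are nonnegative. Therefore $M_1^2\ge1/\lambda$.

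Jensen's inequality for the measure $x^{1/2}d\nu$ now yields

$$A_1\ge\frac{aM_1}3\exp\Big(-\frac{a^2M_3}{10M_1}\Big)\ge\frac a{3\sqrt\lambda}\,e^{-2t},$$

which is (9). ∎

We do not claim that (9), or the second part of (8), is optimal. For comparison, the Coulomb potential gives $P_1=(2^{14}/3^9)\,t\,(1+2t/3)^{-6}$.

## IV. Conclusion

Table I gives the ceilings that follow from (2) and Theorem 1. We use $m_B=5.279$ GeV and the nominal resonance masses. The denominator of $K(y)$ is $0.977$, for $m_s=0.55$ GeV and $m_b=5.12$ GeV. Apart from this factor, the ceilings do not depend on the quark masses, the potential parameters or $E_{\bar q}$.

**Table I.** Ratios $R$ in per cent. The ceilings are rounded upward.

| Meson | Ceiling under (B) | Linear [9] | Screened [9] | Third potential [9] |
|---|---|---|---|---|
| $K_1(1270)$ | 7.0 | $4.68\pm0.8$ | $8.33\pm2.4$ | $1.63\pm0.8$ |
| $K_1(1400)$ | 3.6 | $2.43\pm0.8$ | $3.83\pm0.8$ | $5.49\pm0.8$ |
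| $K_2^*(1430)$ | 10.8 | $7.25\pm3.2$ | $4.74\pm1.2$ | $5.09\pm2.7$ |
| $K^*(1680)$ | 1.1 | $0.5\pm0.2$ | $3.79\pm1.1$ | $1.37\pm0.4$ |
| $K_2(1580)$ | 3.3 | $1.89\pm0.6$ | $0.74\pm0.2$ | $1.8\pm0.4$ |

The linear results respect every ceiling. The screened potential satisfies (B), yet three of its central values exceed the ceilings. For $K^*(1680)$ the whole quoted interval does so, and no choice of parameters can produce it. The $K_1(1400)$ entry of the third potential would require a potential outside (B). Some of the differences by which [9] proposed to distinguish the potentials therefore cannot arise within this class.

For the two channels quoted in the Introduction we take $m_{u,d}=0.33$ GeV, $m_s=0.55$ GeV and the spin-averaged kaon spacing $\Delta=0.59$ GeV. We use both prescriptions of [8,9] for the light energy:

- (I) $E_{\bar q}=m_{K^{**}}\,m_{u,d}/(m_s+m_{u,d})$;
- (II) $E_{\bar q}=m_{K^{**}}-m_s$.

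In both, the $B$ is assigned the same value as the $K^*(892)$.

**Table II.** Allowed ratios $R$ in per cent, from Theorems 2 and 3.

| Meson | Conditions | $t$ (I; II) | Range (I) | Range (II) | Experiment |
|---|---|---|---|---|---|
| $K^*(892)$ | (C), (L) | 0.465; 0.486 | 18.8–25.1 | 18.1–24.4 | $12.0\pm1.0$ |
| $K^*(892)$ | (C) | 0.465; 0.486 | 18.8–41.5 | 18.1–41.2 | $12.0\pm1.0$ |
| $K_2^*(1430)$ | (B), (L) | 0.513; 1.010 | 1.3–10.8 | 0.35–7.9 | $3.6\pm0.7$ |

The two $K^*(892)$ rows give the exact range over all potentials in the class. At these masses and this spacing, no concave potential reproduces the measured rate. Relativistic kinetic energy does not help for confining potentials in (B) that are bounded below.

Under (B), a fraction of $12\%$ requires $t\ge0.69$. This means either a spacing below $0.42$ GeV or different values of the masses and light energies. For example, $m_{u,d}=0.30$ GeV and $m_s=0.50$ GeV with prescription (II) give $t\simeq0.70$. Agreement with experiment must come from such inputs, or from corrections to the heavy-$s$ limit. It cannot come from the shape of the potential.

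The $K_2^*(1430)$ channel is much more sensitive to that shape. With prescription (I), the Coulomb and oscillator potentials give $2.1\%$ and $10.8\%$. They differ by a factor of five, whereas the entire $K^*(892)$ range under (C) and (L) spans a factor of $1.35$. The optimal lower bound for $K_2^*(1430)$, and corresponding bounds for the radial excitations, remain open.
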